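\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\K}{\mathcal{K}}

\title{A Short Construction of Snake-in-the-Box Codes\\ under Kendall's $\tau$-Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang and Ge completed a construction of Horovitz and Etzion and obtained snake-in-the-box codes of size $\frac{(2n+1)!}{2}-2n+1$ in $S_{2n+1}$ under Kendall's $\tau$-metric. We construct such codes by a single short induction, whose base case is a list of five triples. The same idea verifies the construction of Horovitz and Etzion with their own choice of tree. With one further exchange, the induction also gives Holroyd's optimal size $\frac{(2n+1)!}{2}$ for $n\ge3$, using only three kinds of push-to-the-top operations and with no separate treatment of $S_7$.
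\end{abstract}

\section{Introduction}

In a flash memory it is cheap to add charge to a cell and expensive to remove it, since removal means erasing an entire block. The \emph{rank modulation} scheme \cite{Jiang} stores only the ranking of the charges in a group of cells, which is a permutation. It rewrites by ``push-to-the-top'' operations, each of which lifts one cell above all the others. A small drift of charge exchanges two neighbours in the ranking, so errors are measured in Kendall's $\tau$-metric. A Gray code for this scheme that detects one such error is called a snake-in-the-box code, and one wants it to be as long as possible.

Yehezkeally and Schwartz \cite{YS} introduced these codes and gave a recursive construction. Horovitz and Etzion \cite{HE} proposed a direct construction of size $\frac{(2n+1)!}{2}-2n+1$ in $S_{2n+1}$. It requires a spanning tree with distinct edge labels in an auxiliary graph, which they found by computer for $S_7$ and $S_9$. Zhang and Ge \cite{ZG} proved that this tree always exists (see also \cite{WF}). They determine the edges of the auxiliary graph, treat $S_7$ explicitly, and then add two symbols at a time by means of Hamiltonian cycles in a quotient graph. Holroyd \cite{Hol} later reached the optimal size $\frac{(2n+1)!}{2}$ for $n\ge3$. His induction also adds two symbols at a time, and it starts from a separate construction for $S_7$.

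In this paper we keep the length of the permutations fixed and let the symbols move one more at a time. Each step then has to join $r$ pieces, and this is done by the rule ``the spare part of piece $p$ joins pieces $p+1$ and $p+2$''. The proof needs no Hamiltonian cycle in an auxiliary graph and no special case for $S_7$. All proofs are self-contained.

Several ingredients are borrowed. Necklaces, linkages and the merging of three cycles come from \cite{HE}. The triples in \eqref{eq:pendant} are used in \cite{HE} for even $k$ and in \cite{Hol} for all $k$. Reserving one linkage in each piece is an idea of \cite{ZG}, and the use of a third transition to merge an even number of cycles is an idea of \cite{Hol}. The closest recent work is by Guo, Duan and Xue \cite{GDX}, who construct Hamiltonian paths in a different Cayley digraph of the alternating group. Their theorem on hypertrees missing one vertex contains Lemma~\ref{lem:base} and statement $(*)$ below, and it could replace that part of our argument. Their induction sorts permutations by the symbol in a given position. Ours sorts them by the position of a given symbol, which lets the same step complete the snake and also handle the tree of \cite{HE}.

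The paper is arranged as follows. Section~\ref{sec:pre} fixes the notation and recalls how cycles are merged. Section~\ref{sec:main} proves the main theorem. The next two sections are supplements: Section~\ref{sec:HE} verifies the construction of \cite{HE} in its original form, and Section~\ref{sec:perfect} derives the optimal size. Section~\ref{sec:end} concludes.

\section{Preliminaries}\label{sec:pre}

Throughout, $N=2n+1\ge5$ and $[k]=\{1,\dots,k\}$. Permutations are written as words, and $\alpha,\beta,\gamma$ denote subwords. The push-to-the-top operation, or \emph{transition}, on index $i$ is
\[
t_i[a_1,\dots,a_N]=[a_i,a_1,\dots,a_{i-1},a_{i+1},\dots,a_N].
\]
The Kendall's $\tau$-distance between two permutations is the least number of exchanges of adjacent entries that turn one into the other. A \emph{$\K$-snake} is a cyclic sequence of permutations, any two at distance at least two, in which each arises from its predecessor by a transition. Distinct even permutations are at distance at least two, and $t_i$ preserves parity when $i$ is odd. So every cycle of distinct even permutations is a $\K$-snake, and we work only with even permutations.

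Repeating $t_{N-2}$ splits the even permutations into cycles of length $N-2$, called \emph{necklaces}. The necklace of $[\gamma,x,y]$ is written $(\gamma\mid x,y)$. It is determined by its \emph{ring}, the word $\gamma$ read cyclically, and its \emph{tail} $(x,y)$. A necklace with tail $(2,1)$ is a \emph{linkage}. A \emph{triple} is a set of three necklaces of the form
\begin{equation}\label{eq:triple}
\{(\beta,z\mid x,y),\ (\beta,x\mid y,z),\ (\beta,y\mid z,x)\}.
\end{equation}
Thus a necklace and a symbol $z$ on its ring determine a unique triple, obtained by rotating $z$ with the two symbols of the tail. All other symbols keep their places.

A \emph{tree} is a hypergraph whose vertex--edge incidence graph is a tree. A single vertex counts as a tree.

We merge cycles by the usual \emph{exchange}. Let $\pi_1,\dots,\pi_r$ lie on $r$ disjoint directed cycles, one on each. If every $\pi_j$ is given the former successor of $\pi_{j+1}$, with indices modulo $r$, then the $r$ cycles become one.

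\begin{lemma}\label{lem:merge}
If a set of necklaces is the vertex set of a tree of triples, then its permutations can be arranged in a $\K$-snake with transitions $t_{N-2}$ and $t_N$.
\end{lemma}

\begin{IEEEproof}
Start with the necklaces as cycles and take the triples one at a time. We have
\[
t_N[\beta,x,y,z]=[z,\beta,x,y]=t_{N-2}[\beta,z,x,y].
\]
Hence replacing $t_{N-2}$ by $t_N$ at the three permutations $[\beta,x,y,z]$, $[\beta,z,x,y]$, $[\beta,y,z,x]$ is an exchange. These permutations are used by no triple other than \eqref{eq:triple}, so they are still followed by $t_{N-2}$ when its turn comes. They then lie on three different cycles, because a tree is acyclic. Since a tree is connected, one cycle remains at the end.
\end{IEEEproof}

\section{The construction of the snake}\label{sec:main}

By Lemma~\ref{lem:merge}, we want a tree of triples containing all necklaces but one. We begin with four moving symbols.

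\begin{lemma}\label{lem:base}
Fix the places on the ring of all but four symbols. There are twelve necklaces with these places, and any eleven of them are the vertices of a tree of triples.
\end{lemma}

\begin{IEEEproof}
Each of the twelve possible tails occurs once, since just one order of the other two symbols gives an even permutation. Denote these necklaces by their tails, so that $\{xy,yz,zx\}$ is a triple whenever $x,y,z$ are distinct. Name the four symbols $1,2,3,4$ so that the unwanted necklace is $21$. The triples
\[
\{23,42,34\},\quad\{34,13,41\},\quad\{41,12,24\},\quad\{24,32,43\},\quad\{43,14,31\}
\]
form a path through the other eleven.
\end{IEEEproof}

For $4\le k\le N$, write the symbols $k+1,\dots,N$ on a ring with $N-2$ places, leaving $k-2$ blanks. The set of all necklaces obtained by distributing $1,\dots,k$ over the blanks and the tail is a \emph{$k$-cell}. If $k<N$, the symbol $N$ marks an origin on the ring, so the blanks can be told apart. There is only one $N$-cell, the set of all necklaces. There is also only one $(N-1)$-cell, the set of necklaces with $N$ on the ring. Every linkage lies in exactly one $k$-cell for each $k$.

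\begin{lemma}\label{lem:step}
Let $5\le k\le N$, let $D$ be a $k$-cell, and let $C\subset D$ be a $(k-1)$-cell. Let $T$ be any tree whose vertex set is $C$, or $C$ without one linkage. Then triples can be added to $T$ to give a tree whose new vertices are exactly the necklaces of $D\setminus C$.
\end{lemma}

\begin{IEEEproof}
We use induction on $k$. Lemma~\ref{lem:base} and the cases below $k$ give the following statement.
\begin{quote}
$(*)$ A $(k-1)$-cell without any one of its linkages is the vertex set of a tree of triples.
\end{quote}

For $i\in[k-1]$, let $i^+$ be the next symbol in the cyclic order $1,2,\dots,k-1$. Consider all triples in $D$ of the form
\begin{equation}\label{eq:pendant}
\{(\beta,k\mid i,i^+),\ (\beta,i\mid i^+,k),\ (\beta,i^+\mid k,i)\},\qquad i\in[k-1].
\end{equation}
Every necklace of $D$ with $k$ in its tail lies in exactly one of them, since its tail determines $i$. Call the first member of \eqref{eq:pendant} the \emph{parent} of the other two. A parent has $k$ on its ring, and it is not a linkage because $2^+=3$. If $k=N$, all parents are therefore vertices of $T$, and adding the triples \eqref{eq:pendant} finishes the proof.

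Suppose that $k<N$. Number the $r=k-2\ge3$ blanks of $D$ modulo $r$, and let $C_p\subset D$ be the $(k-1)$-cell with $k$ in blank $p$. Choose the numbering so that $C_0=C$. For each $p\ne0$, choose a linkage $\ell_p\in C_p$ with the symbols $3$ and $k-1$ in blanks $p+1$ and $p+2$, in whichever order makes it even. Let $T_p$ be a tree on $C_p\setminus\{\ell_p\}$ given by $(*)$, and let $T_0=T$. Add each triple \eqref{eq:pendant} to the tree containing its parent. We now have $r$ disjoint trees, and the only necklaces of $D\setminus C$ outside them are $\ell_1,\dots,\ell_{r-1}$.

Write $\ell_p=(\alpha,k\mid2,1)$ and consider the triple
\begin{equation}\label{eq:connection}
\{(\alpha,k\mid 2,1),\ (\alpha,2\mid 1,k),\ (\alpha,1\mid k,2)\}.
\end{equation}
Since $(k-1)^+=1$, the parent of its second member has $k$ where $\alpha$ has $k-1$. Since $2^+=3$, the parent of its third member has $k$ where $\alpha$ has $3$. So this triple joins $\ell_p$ to trees $p+1$ and $p+2$. For $p=1,\dots,r-1$, the pairs $\{p+1,p+2\}$ form a path through all residues modulo $r$. Adding these $r-1$ triples gives the required tree.
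\end{IEEEproof}

\begin{theorem}\label{thm:main}
For every $n\ge2$ there is a $\K$-snake of size $\frac{(2n+1)!}{2}-2n+1$ in $S_{2n+1}$ that uses only the transitions $t_{2n-1}$ and $t_{2n+1}$.
\end{theorem}

\begin{IEEEproof}
Choose a linkage. Lemma~\ref{lem:base} gives a tree on the rest of its $4$-cell. Applying Lemma~\ref{lem:step} for $k=5,\dots,N$ gives a tree of triples on all necklaces except this linkage. Lemma~\ref{lem:merge} turns it into a $\K$-snake of size $\frac{N!}{2}-(N-2)$.
\end{IEEEproof}

For example, in $S_7$ the successive trees have $11$, $59$, $359$ and $503$ vertices, and the snake has size $5\cdot503=2515$.

\section{The spanning tree with distinct labels}\label{sec:HE}

The proof above follows the plan of \cite{HE} but selects its own triples. We now show that the same rule works for the selection made in \cite{HE}. This is the form in which the result is proved in \cite{ZG}.

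We first recall the construction. The \emph{class} $[x,y]$ is the set of necklaces with tail $(x,y)$. The triple \eqref{eq:triple} \emph{lies over} the edge $\langle x,y,z\rangle=\{[x,y],[y,z],[z,x]\}$. Horovitz and Etzion use the edges
\[
\langle1,2,3\rangle,\ \langle1,2,4\rangle,\ \langle1,2,5\rangle,\ \langle1,5,3\rangle,\ \langle2,3,5\rangle,\ \langle1,3,4\rangle,\ \langle2,4,3\rangle,\ \langle1,4,5\rangle,\ \langle2,5,4\rangle,
\]
followed, for $k=6,\dots,N$, by the edges $\langle i,s_k(i),k\rangle$ with $i\in[k-1]$. Here $s_k$ is the cyclic permutation $(1,2,\dots,k-1)$ for even $k$, and $(1,k-1,2,3,\dots,k-2)$ for odd $k$. Starting from $[1,2]$, each edge in turn contains one class already reached and two new ones, and only $[2,1]$ is never reached. The triples over an edge partition the union of its three classes. Hence the triples over the listed edges form disjoint trees, called \emph{chains}, each containing one necklace from every class other than $[2,1]$.

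The triple \eqref{eq:connection} is the \emph{$M[k]$-connection} with \emph{label} $(\alpha,k\mid2,1)$. We regard it as an edge between the chains of its last two members. This defines a graph $\mathcal G$ on the chains, and the construction asks for a spanning tree of $\mathcal G$ with distinct labels. Such a tree uses all linkages but one, as there are equally many chains and linkages. Its triples unite the chains and these linkages into one tree, to which Lemma~\ref{lem:merge} applies.

Represent each chain by its necklace in $[1,2]$. For chains and linkages alike, count positions on the ring from the symbol $4$. For $k\ge6$ put $k'=s_k^{-1}(1)$, the largest odd number below $k$. We need only the following weak form of \cite[Theorem 2]{ZG}.

\begin{lemma}\label{lem:ends}
Let $k\ge6$. The two ends of the $M[k]$-connection with label $\ell$ have all symbols larger than $k$ in the same positions as $\ell$. One end has $k$ where $\ell$ has $3$, and the other has $k$ where $\ell$ has $k'$.
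\end{lemma}

\begin{IEEEproof}
Follow the chains of $(\alpha,1\mid k,2)$ and $(\alpha,2\mid1,k)$ to the class $[1,2]$. The classes visited are
\[
[k,2],\,[2,3],\,[1,2]\qquad\text{and}\qquad[1,k],\,[k',1],\,[1,k'-1],\,[k'-2,1],\,\dots,\,[5,1],\,[1,2].
\]
The first steps lie over $\langle2,3,k\rangle$ and $\langle k',1,k\rangle$, and they put $k$ in the places of $3$ and $k'$ respectively. All later steps move only symbols that are smaller than $k$ and different from $4$.
\end{IEEEproof}

\begin{theorem}\label{thm:HE}
For every $n\ge2$, the graph $\mathcal G$ has a spanning tree with distinct labels.
\end{theorem}

\begin{IEEEproof}
For $5\le k\le N$, a \emph{$k$-block} consists of all chains and linkages with prescribed positions of $k+1,\dots,N$. We prove by induction that, for any linkage $\ell$ of a $k$-block, the chains of the block are spanned by a tree whose labels are distinct linkages of the block other than $\ell$. The case $k=N$ is the theorem.

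In a $5$-block only $3$ and $5$ remain to be placed. By parity it has one chain, so there is nothing to prove. For $k\ge6$, number the $r=k-3\ge3$ free positions modulo $r$. Let $B_p$ be the $(k-1)$-block with $k$ in position $p$, numbered so that $\ell_0=\ell$ lies in $B_0$. For $p\ne0$, choose a linkage $\ell_p\in B_p$ with $3$ and $k'$ in positions $p+1$ and $p+2$, in whichever order makes it even. By induction, span the chains of each $B_p$ without using $\ell_p$. By Lemma~\ref{lem:ends}, the $M[k]$-connection with label $\ell_p$ joins $B_{p+1}$ to $B_{p+2}$. For $p=1,\dots,r-1$, these connections join the $r$ trees along a path.
\end{IEEEproof}

\section{A further improvement to the optimal size}\label{sec:perfect}

A $\K$-snake contains at most one of $\pi$ and $t_2\pi$, so its size is at most $N!/2$. Holroyd \cite{Hol} attained this bound for $N\ge7$. We recover his theorem by starting the induction of Section~\ref{sec:main} from a tree that omits nothing.

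\begin{theorem}\label{thm:perfect}
For every $n\ge3$ there is a $\K$-snake of size $\frac{(2n+1)!}{2}$ in $S_{2n+1}$ that uses $t_{2n-3}$ five times and otherwise only $t_{2n-1}$ and $t_{2n+1}$.
\end{theorem}

\begin{IEEEproof}
Choose an ordering $\beta$ of $6,\dots,N$ such that $[\beta,1,2,3,4,5]$ is even. The even permutations $[\beta,w]$ represent the sixty necklaces of a $5$-cell $C$. Consider the ten of them for which $w$ appears in the array
\[
\begin{array}{ccccc}
12345&25134&54213&43521&31452\\
12534&25413&54321&43152&31245
\end{array}
\]
and let $Z$ be the set of their necklaces. Read the array cyclically, column by column. The steps alternate between $abcde\mapsto abecd$ and $abcde\mapsto bcade$, and
\[
t_N[\beta,a,b,c,d,e]=t_{N-2}[\beta,a,b,e,c,d],\qquad
t_{N-4}[\beta,a,b,c,d,e]=t_{N-2}[\beta,b,c,a,d,e].
\]
So using $t_N$ in the upper row and $t_{N-4}$ in the lower row is an exchange, and it merges the ten necklaces of $Z$.

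For each $a\in[5]$, the twelve necklaces of $C$ for which $w$ begins with $a$ include exactly two members of $Z$, namely one column. By Lemma~\ref{lem:base}, there is a tree on these twelve necklaces with the lower member of the column left out. It meets $Z$ in one vertex. These five trees and the single edge $Z$ therefore form a tree on all of $C$. Applying Lemma~\ref{lem:step} for $k=6,\dots,N$ extends it to a tree on all necklaces.

Perform the exchange for $Z$ first, and then treat the triples as in Lemma~\ref{lem:merge}. No triple of the tree uses one of the ten permutations above. If it did, it would use both permutations of that column and share two vertices with $Z$, which is impossible in a tree. So all the exchanges can be made, and they leave one cycle through all even permutations.
\end{IEEEproof}

\section{Conclusions and future research}\label{sec:end}

One induction on the number of moving symbols gives snakes of size $\frac{(2n+1)!}{2}-2n+1$ with two kinds of transitions, and optimal snakes for $n\ge3$ with three. As explained in \cite[Section 2]{Hol}, a theorem of Rankin \cite{Rankin} shows that two transitions on odd indices never suffice to visit all even permutations. We do not know whether the size in Theorem~\ref{thm:main} is the largest possible with $t_{2n-1}$ and $t_{2n+1}$ alone for every $n$. It would also be useful to extract efficient ranking and unranking procedures from the cell structure.

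\begin{thebibliography}{9}

\bibitem{GDX}
J.~Guo, M.~Duan, and J.~Xue, ``Hamiltonian paths in the permutation digraphs $P(n,n-2)$,'' arXiv:2608.15287, 2026.

\bibitem{Hol}
A.~E. Holroyd, ``Perfect snake-in-the-box codes for rank modulation,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017; arXiv:1602.08073.

\bibitem{HE}
M.~Horovitz and T.~Etzion, ``Constructions of snake-in-the-box codes for rank modulation,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014; arXiv:1311.4703.

\bibitem{Jiang}
A.~Jiang, R.~Mateescu, M.~Schwartz, and J.~Bruck, ``Rank modulation for flash memories,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.

\bibitem{Rankin}
R.~A. Rankin, ``A campanological problem in group theory,'' \emph{Proc. Cambridge Philos. Soc.}, vol.~44, pp.~17--25, 1948.

\bibitem{WF}
X.~Wang and F.-W. Fu, ``On the snake-in-the-box codes for rank modulation under Kendall's $\tau$-metric,'' \emph{Des. Codes Cryptogr.}, vol.~83, 2017.

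\bibitem{YS}
Y.~Yehezkeally and M.~Schwartz, ``Snake-in-the-box codes for rank modulation,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012; arXiv:1107.3372.

\bibitem{ZG}
Y.~Zhang and G.~Ge, ``Snake-in-the-box codes for rank modulation under Kendall's $\tau$-metric,'' arXiv:1506.02740, 2015.

\end{thebibliography}

\end{document}
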